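# Anonymity under Distributed Schedulers Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A protocol modelled as a labelled Markov decision process is anonymous if the distribution of its traces is independent of a secret, however the nondeterminism is resolved. Since a scheduler that sees the secret can publish it, realistic definitions divide the nondeterminism among several schedulers, each with its own partial view. Synthesis and quantitative model checking are undecidable in that setting. We prove that anonymity is decidable, and in polynomial time for every fixed number of schedulers. The schedulers may be randomised and asynchronous, have unbounded memory, and exchange everything they know whenever they meet; they are only required not to stall the system silently forever. With an unbounded number of schedulers the problem is $\mathsf{C_=P}$-complete for acyclic systems. We also prove that the amount of leakage cannot be computed: already for one fully informed scheduler, no algorithm approximates the largest achievable total variation distance within any error below $1/2$.

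## 1 Introduction

When do two probabilistic systems look the same from the outside? For labelled Markov chains this is the *trace equivalence* problem, which linear algebra solves in polynomial time [24, 25]. It gives a way to verify anonymity: start a protocol with two different secrets and check that the observable traces have the same distribution.

Concurrent protocols also contain nondeterminism. They are modelled as *labelled Markov decision processes (MDPs)*, and the secret should stay hidden under every scheduler. Kiefer and Tang [18] decide in polynomial time whether some memoryless strategy makes two labelled MDPs trace inequivalent, building on [12]. Their strategies see the whole state.

For security this is often too much power. A scheduler that sees the secret can reveal it, for instance through the order in which it lets two participants speak, and then correct protocols are declared insecure [7, 13]. The usual remedy is to use *distributed schedulers* [2, 16]. Each component has its own scheduler, which sees only what happens at that component. A further scheduler with a restricted view may choose the interleaving.

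Distributed schedulers are hard to analyse. Maximal reachability probabilities can be neither computed nor approximated [16]. Synthesis is undecidable [21], even when components share their entire knowledge at each synchronisation, a model known as *causal memory* [14]. Anonymity under restricted schedulers has been established through sufficient conditions, such as automorphisms [2], demonic bisimulation [6] and safe equivalences [1]. The complete procedures that we know of treat a single scheduler, either fully informed [12, 18] or with partial information [4]. To our knowledge, decidability was open for two schedulers.

We give a decision procedure for any number of schedulers, with or without causal memory. It rests on two observations.

First, trace probabilities are linear in each scheduler's strategy, once the strategy is written in the sequence form of game theory [20]. An *identity* between such probabilities therefore needs to be tested only on a spanning set of strategies. This idea is used for one fully informed scheduler in [12, 18]. We show that it suffices to test strategies that follow one finite script and otherwise play uniformly at random.

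Second, a finite automaton with several input tapes can run the MDP against all scripts at once. Its heads move independently, as asynchronous schedulers do. Equivalence of multitape automata is decidable by a theorem of Harju and Karhumäki [17]. For a fixed number of tapes, Worrell [27] gave a randomised polynomial-time algorithm, and Arvind, Chatterjee and Mukhopadhyay [3] a deterministic one. We use these results as black boxes, and we show that multitape equivalence in turn reduces to anonymity.

If a protocol is not anonymous, one wants to know how much it leaks. The total variation distance of two labelled Markov chains can be approximated to any precision [8]. For MDPs with general strategies, Kiefer and Tang [19] study the minimisation of the bisimilarity distance. Worst-case leakage calls for maximising the total variation distance, and we prove that no nontrivial approximation is possible.

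Thus we study two problems:

- **ANON**, which asks whether two initial distributions are trace equivalent under all fair strategies of $k$ distributed schedulers;
- **MAXTV**, which asks for the supremum of their total variation distance over those strategies.

Section 3 gives the algorithm for ANON, Section 4 the lower bounds, and Section 5 the result on MAXTV. Table 1 collects the results. Two proofs are deferred to the appendix.

| Problem | Complexity |
|---|---|
| ANON, fixed $k$ | in $\mathsf P$ |
| ANON, $k$ part of the input | $\mathsf{C_=P}$-hard and in $\mathsf{coNEXP}$ |
| ANON, $k$ part of the input, acyclic MDPs | $\mathsf{C_=P}$-complete |
| ANON without fairness, $k=2$ | undecidable |
| MAXTV, one fully informed scheduler | not approximable within any error below $1/2$ |

*Table 1: The results. The state space is given explicitly.*

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, $\varepsilon$ for the empty word, and $\mathrm{Distr}(S)$ for the set of probability distributions on $S$. Probabilities in the input are rational and written in binary.

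**Distributed MDPs.** A *distributed MDP* with $k$ schedulers consists of nonempty finite sets $S$ of states, $A$ of actions and $L$ of labels, a transition function $\varphi:S\times A\to\mathrm{Distr}(S)$, and the following data for each state $s$:

- a *label* $\ell(s)\in L\cup\{\varepsilon\}$, which is what the outside observer sees;
- optionally, an *owner* $i\in[k]$, who chooses the action at $s$;
- optionally, an *event* $(G,x)$, where $\emptyset\ne G\subseteq[k]$ and $x$ is a *signal* from a finite set disjoint from $A$.

A state is *labelled* if $\ell(s)\ne\varepsilon$. At a state without an owner the action is drawn uniformly at random. An action that is meant to be unavailable can be given the effect of an available one.

At an event $(G,x)$ the schedulers in $G$ receive $x$ and pool their knowledge. The others notice nothing, not even that time has passed. The event is a *meeting* if $|G|\ge2$. When scheduler $i$ plays action $m$, the event $(\{i\},m)$ occurs. Let $\Gamma$ be the finite set of events of both kinds, and let $G(e)$ be the first component of $e\in\Gamma$.

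**Views and strategies.** The *view* of scheduler $j$ after a word of events is defined by $\mathrm{view}_j(\varepsilon)=\varepsilon$ and
$$
\mathrm{view}_j(\gamma e)=
\begin{cases}
\big(e,\ (\mathrm{view}_{j'}(\gamma))_{j'\in G(e)}\big)&\text{if } j\in G(e),\\
\mathrm{view}_j(\gamma)&\text{otherwise.}
\end{cases}
$$
The views of $j$ form a tree with root $\varepsilon$: in the first case, the parent of $\mathrm{view}_j(\gamma e)$ is its component $\mathrm{view}_j(\gamma)$. We write $v\cdot m$ for the child of $v$ obtained when $j$ plays $m$.

A *strategy* $\sigma_j$ maps the views of $j$ to $\mathrm{Distr}(A)$. A *profile* is a tuple $\sigma=(\sigma_1,\dots,\sigma_k)$ of strategies. A *history* $h=s_0m_0s_1\cdots s_n$ produces a word $\gamma(h)\in\Gamma^*$, which lists the events of its states and of the schedulers' actions in their order of occurrence. If $i$ owns $s_n$, then the next action is drawn from $\sigma_i(\mathrm{view}_i(\gamma(h)))$.

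The labelled MDPs of [18], with general strategies, are the case where $k=1$ and each state $s$ is labelled, is owned by the scheduler, and has the event $(\{1\},s)$. We call that scheduler *fully informed*. Coarser signals give partially observable MDPs. Several schedulers without meetings give distributed schedulers, and meetings give causal memory. Simultaneous actions or private signals, as in decentralised POMDPs, are modelled by chains of unlabelled states.

**Traces and anonymity.** The *trace* of a run is its finite or infinite sequence of labels. A profile $\sigma$ and an initial distribution $\mu$ induce a measure $\Pr^\sigma_\mu$ on runs. For $w\in L^*$, let $\Pr^\sigma_\mu(w)$ be the probability that $w$ is a prefix of the trace. These numbers determine the trace distribution.

Fix initial distributions $\mu$ and $\nu$. Their *total variation distance* $d^\sigma_{\mathrm{tv}}(\mu,\nu)$ is the supremum of $|\Pr^\sigma_\mu(E)-\Pr^\sigma_\nu(E)|$ over measurable sets $E$ of traces.

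A state is *mute* if no labelled state is reachable from it in zero or more steps. A profile is *fair* if, from both $\mu$ and $\nu$, almost every run has an infinite trace or reaches a mute state. If every cycle of non-mute states contains a labelled state, then all profiles are fair. This holds in particular in the model of [18].

The problem **ANON** asks whether $\Pr^\sigma_\mu(w)=\Pr^\sigma_\nu(w)$ for all fair profiles $\sigma$ and all $w\in L^*$. The value of **MAXTV** is the supremum of $d^\sigma_{\mathrm{tv}}(\mu,\nu)$ over fair profiles.

**Multitape automata.** A *weighted $t$-tape automaton* has disjoint alphabets $\Sigma_1,\dots,\Sigma_t$, a rational row vector $\alpha$, a rational column vector $\eta$, and a rational square matrix $M(x)$ for each letter $x$. The dimension is its number of states. The *weight* of $(y_1,\dots,y_t)\in\Sigma_1^*\times\dots\times\Sigma_t^*$ is the sum of $\alpha M(x_1)\cdots M(x_n)\eta$ over all interleavings $x_1\cdots x_n$ of $y_1,\dots,y_t$. Two automata are *equivalent* if they give every tuple the same weight.

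**Theorem 1** ([17, 27, 3]; see [3, Section 1 and Theorem 2] for rational weights).

1. *Two inequivalent weighted $t$-tape automata with $N$ states in total differ on a tuple of total length less than $N$.*
2. *For each fixed $t$, equivalence is decidable in deterministic polynomial time.*

## 3 Trace Inequivalence under Distributed Schedulers

This section proves that ANON is decidable, and in $\mathsf P$ for fixed $k$.

A small example shows that the schedulers can be neither merged nor examined one at a time. Let $x$ be a secret bit and $y$ a fair coin. Scheduler 1 receives $y$ and scheduler 2 receives $x\oplus y$. Suppose the system asks one of them, chosen at random, for a bit and publishes it. Then $x$ stays hidden, although a merged scheduler would reveal it. Suppose instead that the system publishes the exclusive or of both answers. Then the two can reveal $x$, although nothing leaks while either of them plays uniformly.

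We first reduce the set of strategies that need to be tested. For a strategy $\sigma_i$ and a view $v$ of scheduler $i$, define
$$
r_{\sigma_i}(v)=\prod \sigma_i(u)(m),
$$
where the product ranges over all edges from $u$ to $u\cdot m$ on the path from the root to $v$. This is the sequence form of $\sigma_i$. The decisions of $i$ along a history $h$ are exactly these edges for $v=\mathrm{view}_i(\gamma(h))$. Hence
$$
\Pr\nolimits^\sigma_\mu(h)=c_\mu(h)\prod_{i=1}^k r_{\sigma_i}\big(\mathrm{view}_i(\gamma(h))\big),\tag{1}
$$
where $c_\mu(h)\ge0$ does not depend on $\sigma$.

A strategy is *almost uniform* if it plays the uniform distribution at all but finitely many views. For a view $v$, the *guided strategy* $\pi_v$ plays $m$ at $u$ whenever $u\cdot m$ lies on the path from the root to $v$. It plays uniformly at all other views.

**Lemma 2.** *Let $\sigma_i$ be uniform outside a finite set $U$ of views. Then $r_{\sigma_i}$ is a linear combination of $r_{\pi_\varepsilon}$ and the functions $r_{\pi_u}$ and $r_{\pi_{u\cdot m}}$ with $u\in U$ and $m\in A$.*

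*Proof.* We use induction on $|U|$. If $U=\emptyset$, then $\sigma_i=\pi_\varepsilon$. Otherwise choose $u\in U$ of maximal depth, and let $\sigma_i'$ be $\sigma_i$ made uniform at $u$. It suffices to prove
$$
r_{\sigma_i}-r_{\sigma_i'}=r_{\sigma_i}(u)\sum_{m\in A}\sigma_i(u)(m)\,\big(r_{\pi_{u\cdot m}}-r_{\pi_u}\big).\tag{2}
$$
The strategies $\sigma_i$ and $\sigma_i'$ differ only at $u$, and so do $\pi_{u\cdot m}$ and $\pi_u$. So both sides vanish at a view $z$ unless the path to $z$ passes through $u\cdot b$ for some $b\in A$.

In that case let $c$ be the number of action edges between $u\cdot b$ and $z$. All the strategies in (2) are uniform strictly below $u$, and $r_{\pi_u}(u)=r_{\pi_{u\cdot m}}(u)=1$. Therefore
$$
\big(r_{\pi_{u\cdot m}}-r_{\pi_u}\big)(z)=\big(\mathbf 1_{b=m}-|A|^{-1}\big)|A|^{-c},
$$
and both sides of (2) take the value $r_{\sigma_i}(u)\big(\sigma_i(u)(b)-|A|^{-1}\big)|A|^{-c}$ at $z$. ∎

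**Lemma 3.** *Every profile of almost uniform strategies is fair.*

*Proof.* A run uses each view for at most one decision, because the decision extends the view. So every run contains only finitely many non-uniform decisions.

Let $p$ be the least positive value of $\varphi(s,m)(s')/|A|$. From a non-mute state, some path of fewer than $|S|$ steps leads to a labelled state. Hence, after any history ending in a non-mute state, with probability at least $p^{|S|}$ the next $|S|$ positions (counting the current one) contain a labelled state or a non-uniform decision. Almost every run that avoids mute states thus has infinitely many such positions, and so has an infinite trace. ∎

**Proposition 4.** *Let $w\in L^*$. If $\Pr^\sigma_\mu(w)=\Pr^\sigma_\nu(w)$ holds for all profiles of guided strategies, then it holds for all fair profiles.*

*Proof.* Assume $w\ne\varepsilon$, as the other case is trivial. Then $\Pr^\sigma_\mu(w)$ is the sum of (1) over the histories that have trace $w$ and end in a labelled state.

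Let $\sigma$ be a profile of almost uniform strategies. By Lemma 2, write each $r_{\sigma_i}$ as a finite linear combination of sequence forms of guided strategies, and expand the product in (1). For each guided profile the resulting series has nonnegative terms and sum at most $1$, so we may rearrange. This expresses $\Pr^\sigma_\mu(w)$ as a finite linear combination of the values for guided profiles. The same coefficients work for $\nu$. So the equality holds for $\sigma$.

Now let $\sigma$ be fair. Let $\sigma^{(d)}$ agree with $\sigma$ on the finitely many views produced by histories of at most $d$ steps, and be uniform elsewhere. The two profiles give the same distribution to the first $d$ steps.

Let $B_d$ be the event that after $d$ steps fewer than $|w|$ labels have appeared and the current state is not mute. Outside $B_d$, the first $d$ steps determine whether $w$ is a prefix of the trace. Hence
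$$
\big|\Pr\nolimits^\sigma_\mu(w)-\Pr\nolimits^{\sigma^{(d)}}_\mu(w)\big|\le \Pr\nolimits^\sigma_\mu(B_d),
$$
and likewise for $\nu$. The events $B_d$ decrease, and by fairness their intersection has probability $0$. The equality for $\sigma$ follows from the equality for $\sigma^{(d)}$ as $d\to\infty$. ∎

Next we encode guided strategies by words. In the presence of meetings a view is a nested term. We represent it by its projections to the individual schedulers, as is customary for partially commutative monoids [9].

Let $\Gamma_j=\{e\in\Gamma: j\in G(e)\}$, and let $\gamma|_j$ be the subsequence of $\gamma$ consisting of the events in $\Gamma_j$. A *script* is an arbitrary tuple $\mathbf u=(u_1,\dots,u_k)$ with $u_j\in\Gamma_j^*$. It defines sets $T(\gamma)\subseteq[k]$ of schedulers that are *on track*. We put $T(\varepsilon)=[k]$ and
$$
T(\gamma e)=
\begin{cases}
T(\gamma)&\text{if } G(e)\subseteq T(\gamma)\text{ and }(\gamma e)|_j\text{ is a prefix of }u_j\text{ for all }j\in G(e),\\
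T(\gamma)\setminus G(e)&\text{otherwise.}
\end{cases}
$$
If $j\in T(\gamma)$, then $\gamma|_j$ is a prefix of $u_j$. The rule $\rho_{i,\mathbf u}$ for scheduler $i$ is as follows. After $\gamma$, if $i\in T(\gamma)$ and the letter following $\gamma|_i$ in $u_i$ is $(\{i\},m)$, play $m$. Otherwise play uniformly.

**Lemma 5.**

1. *The rule $\rho_{i,\mathbf u}$ depends only on the view of $i$, so it is a strategy.*
2. *This strategy is almost uniform.*
3. *If $v=\mathrm{view}_i(\gamma_0)$ and $\mathbf u=(\gamma_0|_1,\dots,\gamma_0|_k)$, then $\rho_{i,\mathbf u}=\pi_v$.*

*Proof.* We prove two claims for all $j$, $\gamma$ and $\gamma'$.

(a) If $\mathrm{view}_j(\gamma)=\mathrm{view}_j(\gamma')$, then $\gamma|_j=\gamma'|_j$, and $j\in T(\gamma)$ if and only if $j\in T(\gamma')$.

(b) If $j\in T(\gamma)\cap T(\gamma')$ and $\gamma|_j=\gamma'|_j$, then $\mathrm{view}_j(\gamma)=\mathrm{view}_j(\gamma')$.

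Both proofs are by induction on $|\gamma|+|\gamma'|$. A last event outside $\Gamma_j$ can be deleted without changing the view, the projection or the status of $j$. If no such deletion is possible, each hypothesis implies that both words are empty, or that $\gamma=\delta e$ and $\gamma'=\delta'e$ for one $e\in\Gamma_j$. Only the latter case needs an argument.

For (a), we have $\mathrm{view}_{j'}(\delta)=\mathrm{view}_{j'}(\delta')$ for all $j'\in G(e)$. By induction, each such $j'$ has the same projection and status after $\delta$ as after $\delta'$. These data determine the projection and status of $j$ after $e$.

For (b), let $j'\in G(e)$. Since $j$ is on track after both words, $j'\in T(\delta)\cap T(\delta')$, and $\gamma|_{j'}$ and $\gamma'|_{j'}$ are prefixes of $u_{j'}$ that end in $e$. They contain equally many occurrences of $e$, because $\gamma|_j=\gamma'|_j$. So they are equal, and $\delta|_{j'}=\delta'|_{j'}$. By induction, $\mathrm{view}_{j'}(\delta)=\mathrm{view}_{j'}(\delta')$. As this holds for all $j'\in G(e)$, claim (b) follows.

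Item 1 follows from (a). By (b), scheduler $i$ has at most one on-track view for each prefix of $u_i$, which gives item 2.

For item 3, all schedulers are on track along $\gamma_0$. The views of $i$ along $\gamma_0$ form the path from the root to $v$, with one view for each prefix of $u_i$. By (b), there are no other on-track views. At a view $u$ on this path, the next letter of $u_i$ is $(\{i\},m)$ exactly if the path continues to $u\cdot m$. ∎

Let $\mathbf u^1,\dots,\mathbf u^k$ be scripts, one for each scheduler, and let $w\in L^*$. We write them on $k^2+1$ tapes, using disjoint copies of the alphabets. Tape $(i,j)$ holds $u^i_j$ and tape $0$ holds $w$, each followed by an end marker $\dashv$.

**Lemma 6.** *One can construct a weighted $(k^2+1)$-tape automaton $\mathcal W_\mu$ that gives each such tuple the weight $\Pr^\sigma_\mu(w)$, where $\sigma=(\rho_{1,\mathbf u^1},\dots,\rho_{k,\mathbf u^k})$, and gives all other tuples weight $0$. The construction takes exponential time, and polynomial time for fixed $k$.*

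*Proof.* We describe a probabilistic finite-state machine with one-way heads that simulates a run from $\mu$. It stores the current state of the MDP, a one-letter buffer for each tape, and a set $T_i\subseteq[k]$ for each $i$. It starts by reading the first letter of every tape into its buffer and setting $T_i=[k]$.

Let $\gamma$ be the word of events so far. The invariant is that $T_i$ is the on-track set of $\mathbf u^i$ after $\gamma$, and that for $j\in T_i$ buffer $(i,j)$ holds the letter following $\gamma|_j$ on its tape. The machine works as follows.

- *At an event $e$*, it treats each $i$ in turn. If $G(e)\subseteq T_i$ and all buffers $(i,j)$ with $j\in G(e)$ hold $e$, it refills those buffers. Otherwise it removes $G(e)$ from $T_i$.
- *At a decision of scheduler $i$*, it plays $m$ if $i\in T_i$ and buffer $(i,i)$ holds $(\{i\},m)$. Otherwise, and at states without an owner, it draws the action uniformly. It processes the resulting event, if any, and draws the next state according to $\varphi$.
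- *At a labelled state*, it rejects if the label differs from buffer $0$. Otherwise it refills that buffer.
- *As soon as buffer $0$ holds $\dashv$*, it reads all tapes up to their end markers, in a fixed order, and accepts.

The invariant is preserved, so the machine accepts with probability $\Pr^\sigma_\mu(w)$. It never reads beyond an end marker, and it accepts only after reading all of them. Its size is polynomial in the size of the MDP and in $2^{k^2}(|\Gamma|+|L|+1)^{k^2+1}$.

Split its steps so that each non-halting state either reads one letter from a designated tape or makes a random move without reading. For states $q,q'$, let $H(q,q')$ be the probability that, starting in $q$, the first state reached that reads or halts is $q'$. These are hitting probabilities in a finite Markov chain. They are rational and computable in time polynomial in the size of the machine.

Let $R(x)$ be the $0/1$ matrix of the moves that read the letter $x$. Take $\alpha$ to be the row of $H$ for the start state, $M(x)=R(x)H$, and $\eta$ the indicator vector of the accepting state. The weight of a tuple is then the total probability of the accepting computations that read exactly this tuple. ∎

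**Theorem 7.** *The problem ANON is decidable and lies in $\mathsf{coNEXP}$. For every fixed $k$ it is in $\mathsf P$. Moreover, for fixed $k$ and a negative instance, one can compute in polynomial time scripts for a fair profile $\sigma$ and a word $w$ such that $\Pr^\sigma_\mu(w)\ne\Pr^\sigma_\nu(w)$.*

*Proof.* By Lemmas 3 and 5, every profile given by scripts is fair, and every guided profile is given by scripts. So, by Proposition 4 and Lemma 6, the instance is positive if and only if $\mathcal W_\mu$ and $\mathcal W_\nu$ are equivalent. For fixed $k$, Theorem 1(2) decides this in polynomial time.

Let $N$ be the total number of states of the two automata, and let $t=k^2+1$. By Theorem 1(1), a negative instance has a distinguishing tuple of total length less than $N$. Its weights can be computed by dynamic programming over at most $N^t$ vectors of head positions. Since $N^t$ is at most exponential, ANON is in $\mathsf{coNEXP}$.

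To find a distinguishing tuple for fixed $k$, we restrict both automata to tuples with prescribed lengths and prescribed prefixes. Recording the head positions achieves this and multiplies the number of states by at most $N^t$. Using Theorem 1(2), first find a vector of lengths for which the restrictions are inequivalent. Then extend the prefixes letter by letter, keeping the restrictions inequivalent. This takes polynomially many tests. ∎

Without meetings, $\rho_{i,\mathbf u}$ depends only on $u_i$, so $k+1$ tapes suffice.

## 4 Lower Bounds

We now examine the three features of Theorem 7: the use of multitape automata, the dependence on $k$, and fairness. None of the reductions uses meetings.

A *deterministic $k$-tape automaton* [22] reads $k$ words, each followed by $\dashv$, and its state determines which tape it reads next. Decidability of equivalence for these automata was a long-standing problem until [17], and no deterministic polynomial-time algorithm for every fixed $k$ was known before [3].

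**Theorem 8.** *For each fixed $k$, equivalence of deterministic $k$-tape automata reduces in polynomial time to ANON with $k$ schedulers.*

*Proof.* By recording which end markers have been read, we may assume that the automata never read past a marker and halt exactly when all markers have been read.

Turn each automaton into an MDP without signals, whose actions are the letters and $\dashv$. A state that reads tape $i$ is owned by scheduler $i$. An action leads with probability $1/2$ to the corresponding successor, and with probability $1/2$ to an unlabelled sink. Halting states lead to the sink. The accepting halting states have label $a$, and all other states are unlabelled. Let $\mu$ and $\nu$ be concentrated on the two start states. The sink is reached almost surely, so every profile is fair.

The view of a scheduler is the sequence of its own actions. So the probability of the trace $a$ is
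$$
\sum_{(y_1,\dots,y_k)\text{ accepted}}\ \prod_{i=1}^k 2^{-|y_i|-1}\,r_{\sigma_i}(y_i{\dashv}).
$$
This is the same for equivalent automata. If exactly one of them accepts $(y_1,\dots,y_k)$, then the profile in which scheduler $i$ spells out $y_i{\dashv}$ separates $\mu$ from $\nu$. ∎

The class $\mathsf{C_=P}$ consists of the languages $\{x:f(x)=g(x)\}$ with $f,g\in\#\mathsf P$. It contains $\mathsf{coNP}$. We call an MDP *acyclic* if every state on a cycle is mute.

**Theorem 9.** *If $k$ is part of the input, then ANON for acyclic MDPs is $\mathsf{C_=P}$-complete.*

*Proof of hardness.* For $f\in\#\mathsf P$ and an input $x$, Valiant's reduction [26] computes an integer matrix and a positive integer $a$ such that the permanent of the matrix is $a\,f(x)$. By scaling one row and padding with an identity block, it follows that deciding $\operatorname{per}X=\operatorname{per}Y$ for integer $n\times n$ matrices is $\mathsf{C_=P}$-hard.

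Let $c\ge1$ bound the absolute row sums of $X$ and $Y$. We use $n$ schedulers and the actions $\pm1$. From $\mu$, the MDP keeps a sign $z$, initially $1$, and does the following.

1. For $i=1,\dots,n$, it draws a uniform sign $y_i$, signals it to scheduler $i$, and multiplies $z$ by $y_i$.
2. For $p=1,\dots,n$, it picks $i\in[n]$ with probability $|X_{pi}|/c$, asks scheduler $i$ for a sign $b$, and multiplies $z$ by $b\operatorname{sgn}X_{pi}$. With the remaining probability it replaces $z$ by a uniform sign and jumps to step 3.
3. It emits $z$ as its only label and enters a sink.

From $\nu$ it does the same with $Y$. The MDP is acyclic and of polynomial size. Its trace distribution is determined by $\mathbb E[z]$.

Condition on the choices in step 2, which are independent of the signs and the actions. A jump contributes $0$ to $\mathbb E[z]$. If some scheduler $i$ is never asked, then $y_i$ is independent of all other factors of $z$, and the contribution is again $0$. Otherwise the choices form a permutation, and each scheduler $i$ gives one answer $b_i$, knowing only $y_i$. Hence
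$$
\mathbb E_\mu[z]=c^{-n}\operatorname{per}(X)\prod_{i=1}^n\mathbb E[y_ib_i],
$$
and likewise for $\nu$ and $Y$. The product equals $1$ when each scheduler repeats its signal. So the instance is positive if and only if the permanents agree. ∎

Membership is proved in Appendix A. Appendix B proves the next theorem, which shows that fairness cannot be dropped from Theorem 7.

**Theorem 10.** *For two schedulers, it is undecidable whether $\mu$ and $\nu$ are trace equivalent under all profiles, fair or not.*

## 5 Making the Distance Large

Theorem 7 decides whether the value of MAXTV is zero. This section shows that the value itself cannot be approximated, even in the model of [18] with general strategies.

A *probabilistic automaton* $\mathcal A$ has a finite state set $Q$, an initial state $q_0$, accepting states $F\subseteq Q$, and a rational stochastic matrix $P(y)$ for each letter $y$ of an alphabet $\Sigma$. Let $\mathcal A(u)$ be the probability of being in $F$ after reading $u$. The *value* of $\mathcal A$ is $\sup_u\mathcal A(u)$.

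**Theorem 11** ([15]; see also [11, 23]). *No algorithm distinguishes probabilistic automata of value $1$ from those of value at most $1/2$.*

Running $r$ independent copies and accepting if all of them accept replaces $1/2$ by $2^{-r}$.

Known reductions from probabilistic automata to partially observable MDPs let a blind controller choose the word. Here the scheduler sees the state of the automaton, so it can simply wait until that state is accepting. We make such waiting useless. The scheduler may disturb the output only once, and the disturbance is detectable only if the observer can predict its time from the trace.

**Theorem 12.** *Fix $\epsilon\in(0,1)$. For MDPs with one fully informed scheduler, no algorithm distinguishes instances of MAXTV of value $1$ from instances of value at most $\epsilon$. This holds even if no choice is reachable from $\nu$. In particular, value $1$ is undecidable, and the value cannot be approximated within any additive error below $1/2$.*

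*Proof.* Choose $\theta=2^{-r}\le\min\{1/2,\,3\epsilon^2/8\}$. Let $\mathcal A$ have value $1$ or value at most $\theta$.

The states of the MDP are triples $(q,x,c)$ with $q\in Q$, $x\in\Sigma\uplus\{\#,0,1\}$ and $c\in\{0,1\}$. The label is $x$, and $c$ is the number of disturbances left. The transitions are as follows.

- From $(q,x,c)$ with $x\ne\#$, draw $y\in\Sigma\cup\{\#\}$ uniformly. If $y\in\Sigma$, move to $(q',y,c)$ with probability $P(y)(q,q')$. Otherwise move to $(q,\#,c)$.
- From $(q,\#,c)$ with $q\notin F$, move to $(q_0,0,c)$ or $(q_0,1,c)$, each with probability $1/2$.
- From $(q,\#,c)$ with $q\in F$, move to $(q_0,1,c)$. If $c=1$, the scheduler may instead *fire* and move to $(q_0,0,0)$.

Let $\mu$ be concentrated on $(q_0,1,1)$ and $\nu$ on $(q_0,1,0)$. Almost every trace has the form $1\,u_1\#b_1\,u_2\#b_2\cdots$ with $u_n\in\Sigma^*$ and $b_n\in\{0,1\}$. We call $u_n\#b_n$ *round* $n$.

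Under every strategy, $u_n$ has a fixed distribution and is independent of the history before round $n$. Given that history and $u_n$, the automaton ends the round in $F$ with probability $a_n=\mathcal A(u_n)$.

*Suppose $\mathcal A$ has value $1$.* Given $\delta>0$, choose $u$ with $\mathcal A(u)\ge1-\delta$. Almost surely some round has the word $u$. Let the scheduler fire in the first such round if it can, and never otherwise. That round ends in $0$ with probability at least $1-\delta$ from $\mu$, and at most $\delta/2$ from $\nu$. So the distance is at least $1-3\delta/2$, and the supremum is $1$.

*Suppose $\mathcal A$ has value at most $\theta$.* Fix any strategy. Let $Z_n=(u_1,b_1,\dots,u_{n-1},b_{n-1},u_n)$ and $\beta_n=(1-a_n)/2$. Let $p_n$ be the probability, from $\mu$ and conditioned on $Z_n$, that the scheduler fires in round $n$. Then
$$
\Pr\nolimits_\nu(b_n=0\mid Z_n)=\beta_n,\qquad \Pr\nolimits_\mu(b_n=0\mid Z_n)=\beta_n+p_n .
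$$
Firing requires an accepting state, so $p_n\le a_n\le\theta$. It happens at most once, so $\sum_n\mathbb E_\mu[p_n]\le1$.

The relative entropy of the second conditional distribution with respect to the first is at most their $\chi^2$-divergence, which is
$$
\frac{p_n^2}{\beta_n(1-\beta_n)}=\frac{4p_n^2}{1-a_n^2}\le\frac{16}{3}\,\theta\,p_n .
$$
The words $u_n$ have the same conditional distribution from $\mu$ and from $\nu$. By the chain rule, the relative entropy of any finite number of rounds is therefore at most $16\theta/3$. By Pinsker's inequality, their total variation distance is at most $\sqrt{8\theta/3}\le\epsilon$. Events that depend on finitely many rounds approximate every measurable set of traces under both measures. So $d^\sigma_{\mathrm{tv}}(\mu,\nu)\le\epsilon$.

Theorem 11 now gives the first claim. An approximation with error $\lambda<1/2$ would separate the two cases for any $\epsilon<1-2\lambda$. ∎

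The strategies used in the first case are deterministic and have finite memory. So the theorem also holds when the supremum is restricted to such strategies.

## 6 Conclusions

Exact anonymity remains decidable when the nondeterminism is divided among asynchronous schedulers with partial information or causal memory. Synthesis is undecidable in these models, but anonymity is an identity between multilinear functions, and an identity can be checked on a spanning set. Worst-case leakage is an optimisation problem, and it cannot be approximated even for the classical fully informed scheduler.

Several questions remain. With cycles and an unbounded number of schedulers, there is a gap between $\mathsf{C_=P}$ and $\mathsf{coNEXP}$. The degree of our polynomial bound grows quickly with $k$, and the input is the explicit product of the components, so practical use will need compositional methods. Finally, our model covers an interleaving scheduler with a view of its own, but not nonlinear restrictions on how it weighs one component against another.

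## References

[1] M. S. Alvim, M. E. Andrés, C. Palamidessi, P. van Rossum. Safe equivalences for security properties. IFIP TCS, 2010.

[2] M. E. Andrés, C. Palamidessi, P. van Rossum, A. Sokolova. Information hiding in probabilistic concurrent systems. Theoretical Computer Science 412, 2011.

[3] V. Arvind, A. Chatterjee, P. Mukhopadhyay. Trading determinism for noncommutativity in Edmonds' problem. FOCS, 2024. arXiv:2404.07986.

[4] M. S. Bauer, R. Chadha, A. P. Sistla, M. Viswanathan. Model checking indistinguishability of randomized security protocols. CAV, 2018.

[5] R. Berger. The undecidability of the domino problem. Memoirs of the AMS 66, 1966.

[6] K. Chatzikokolakis, G. Norman, D. Parker. Bisimulation for demonic schedulers. FoSSaCS, 2009.

[7] K. Chatzikokolakis, C. Palamidessi. Making random choices invisible to the scheduler. Information and Computation 208, 2010.

[8] T. Chen, S. Kiefer. On the total variation distance of labelled Markov chains. CSL-LICS, 2014.

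[9] R. Cori, D. Perrin. Automates et commutations partielles. RAIRO Informatique Théorique 19, 1985.

[10] S. Fenner, L. Fortnow, S. Kurtz. Gap-definable counting classes. Journal of Computer and System Sciences 48, 1994.

[11] N. Fijalkow. Undecidability results for probabilistic automata. ACM SIGLOG News 4(4), 2017.

[12] N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in labelled Markov decision processes. Logical Methods in Computer Science 16, 2020.

[13] F. D. Garcia, P. van Rossum, A. Sokolova. Probabilistic anonymity and admissible schedulers. arXiv:0706.1019, 2007.

[14] H. Gimbert. Distributed asynchronous games with causal memory are undecidable. Logical Methods in Computer Science 18, 2022.

[15] H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. ICALP, 2010.

[16] S. Giro, P. R. D'Argenio. Quantitative model checking revisited: neither decidable nor approximable. FORMATS, 2007.

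[17] T. Harju, J. Karhumäki. The equivalence problem of multitape finite automata. Theoretical Computer Science 78, 1991.

[18] S. Kiefer, Q. Tang. Comparing labelled Markov decision processes. FSTTCS, 2020. arXiv:2009.11643.

[19] S. Kiefer, Q. Tang. Minimising the probabilistic bisimilarity distance. CONCUR, 2024. arXiv:2406.19830.

[20] D. Koller, N. Megiddo, B. von Stengel. Fast algorithms for finding randomized strategies in game trees. STOC, 1994.

[21] A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS, 1990.

[22] M. O. Rabin, D. Scott. Finite automata and their decision problems. IBM Journal of Research and Development 3, 1959.

[23] G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

[24] M.-P. Schützenberger. On the definition of a family of automata. Information and Control 4, 1961.

[25] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. SIAM Journal on Computing 21, 1992.

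[26] L. G. Valiant. The complexity of computing the permanent. Theoretical Computer Science 8, 1979.

[27] J. Worrell. Revisiting the equivalence problem for finite multitape automata. ICALP, 2013. arXiv:1303.6704.

## A Proof of Membership in Theorem 9

The class $\mathsf{GapP}$ consists of the differences of $\#\mathsf P$ functions. It contains the polynomial-time integer functions, and it is closed under products and under sums over exponentially many indices. The zero sets of its functions are exactly the languages in $\mathsf{C_=P}$ [10].

In an acyclic MDP every run is in a mute state after $|S|$ steps. So every profile is fair, and traces have length at most $|S|$. Replacing $\sigma$ by the profile $\sigma^{(|S|)}$ from the proof of Proposition 4 does not change the trace distributions.

A history of at most $|S|$ steps produces at most $2|S|+1$ events. By Lemma 2, Lemma 5(3) and the expansion in the proof of Proposition 4, it therefore suffices to test scripts whose words have length at most $2|S|+2$.

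Let $K$ be a common denominator, of polynomial bit length, for the probabilities of histories of $|S|$ steps from $\mu$ and $\nu$ under scripted profiles. Given the scripts and such a history $h$, the integers $K\Pr^\sigma_\mu(h)$ and $K\Pr^\sigma_\nu(h)$ are computable in polynomial time. Hence $K\big(\Pr^\sigma_\mu(w)-\Pr^\sigma_\nu(w)\big)$ is a $\mathsf{GapP}$ function of the instance, the scripts and $w$.

The sum of its squares, over all scripts of the above length and all $w$ with $|w|\le|S|$, is a $\mathsf{GapP}$ function of the instance. It vanishes exactly on the positive instances. ∎

## B Proof of Theorem 10

It is undecidable whether a finite set of Wang tiles can tile $\mathbb N^2$ [5]. Given such a set, we construct an MDP whose actions are the tiles. From $\nu$ it emits $a$ and enters an unlabelled sink. From $\mu$ it repeats the following round without emitting labels.

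1. It draws $d\in\{(0,0),(1,0),(0,1)\}$ uniformly.
2. It generates $(x,y)\in\mathbb N^2$ with independent geometric coordinates. As it does so, it signals $(x,y)$ in unary to scheduler 1 and $(x,y)+d$ in unary to scheduler 2, each preceded by a start-of-round signal. This needs only finitely many states.
3. It asks each scheduler for a tile. The round *fails* if $d=(0,0)$ and the tiles differ, or if $d\ne(0,0)$ and they do not match as neighbours in direction $d$.

After a failure it emits $a$ and enters the sink.

If a tiling exists, both schedulers can answer according to it. Then no round fails and the trace from $\mu$ is empty, so $\mu$ and $\nu$ are inequivalent.

Otherwise, by compactness, some $n\times n$ square cannot be tiled. Let $p>0$ be the least probability of a challenge $((x,y),d)$ whose two positions lie in $\{0,\dots,n-1\}^2$. Fix a profile and a history up to the start of a round.

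Each scheduler's answer now depends only on the position it receives and on its own randomness. Draw the answers in advance for all positions of the square. This gives two assignments of tiles to the square. Either they differ at some position, or they coincide and violate an adjacency constraint. In both cases some challenge inside the square fails.

So every round fails with conditional probability at least $p$, and the trace from $\mu$ is almost surely $a$. Thus $\mu$ and $\nu$ are trace equivalent under all profiles if and only if there is no tiling. ∎
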